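\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gW}{\nabla_{\mathbf{W}}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Short Proofs for the Lagrangian Trapezoidal Scheme]{Short Proofs of the Convergence Rates of the Trapezoidal Scheme for Wasserstein Gradient Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chu and Jacobs discretized Wasserstein gradient flows by applying the trapezoidal rule in Lagrangian coordinates. They proved that the error is $O(\tau^2)$ for smooth energies and $O(\tau)$ for differentiable energies with a $\lambda$-convex lift. We give short proofs of both theorems, and of the accompanying stability estimates, with smaller error constants. The second-order rate follows from one Taylor expansion and one linear recursion, and the limiting equation from the chain rule. For the first-order rate, we compare the exact flow directly with the polygon through the iterates. Three tangent line inequalities bound the growth of the squared error by a quantity that telescopes. This replaces the discrete evolution variational inequality and the comparison of two time steps, and gives a single estimate for negative, zero and positive $\lambda$.
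\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\phi:\PP_2(\R^d)\to\R$ be an energy and let $\rho_0\in\PP_2(\R^d)$. The Wasserstein gradient flow of $\phi$ from $\rho_0$ is described by
\begin{equation}\label{pde}
\begin{cases}
\partial_t\rho-\nabla\cdot\bigl(\rho\,\gW\phi(\rho,\cdot)\bigr)=0&\text{on }(0,\infty)\times\R^d,\\
\rho(0,\cdot)=\rho_0.
\end{cases}
\end{equation}
Its standard time discretization, the JKO scheme \cite{JKO}, is first-order accurate. To reach second order, Chu and Jacobs \cite{CJ} work in the Hilbert space $\HH:=L^2(\R^d;\rho_0)$ of maps $\R^d\to\R^d$, whose norm and inner product we write without subscripts. The energy lifts to
\[
F(\xi):=\phi^{\#}_{\rho_0}(\xi)=\phi(\xi_\#\rho_0),\qquad \xi\in\HH,
\]
and \eqref{pde} lifts to the Lagrangian flow
\begin{equation}\label{flow}
\dot X(t)=-\nabla F(X(t)),\qquad X(0)=\Id,\qquad \rho_t:=X(t)_\#\rho_0 .
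\end{equation}
Given a time step $\tau>0$ and $X_0\in\HH$, their scheme is
\begin{equation}\label{scheme}
X_{n+1}\in\operatorname*{arg\,min}_{\xi\in\HH}\Bigl\{\frac12F(\xi)+\frac12\ip{\nabla F(X_n)}{\xi}+\frac1{2\tau}\|\xi-X_n\|^2\Bigr\},
\qquad \rho^\tau_n:=(X_n)_\#\rho_0 .
\end{equation}
We suppress the dependence of $X_n$ on $\tau$, and write $t_n:=n\tau$ and $g_n:=\nabla F(X_n)$. The optimality condition for \eqref{scheme} is the trapezoidal rule
\begin{equation}\label{trap}
X_{n+1}-X_n=-\frac{\tau}{2}(g_n+g_{n+1}).
\end{equation}
The purpose of this paper is to prove the main results of \cite{CJ} on this scheme by a shorter route. No result of \cite{CJ} is used in the proofs.

\subsection{Background and previous results}

Several formally second-order variational schemes for \eqref{pde} preceded \eqref{scheme}, among them those of \cite{LT,MP}. The rate proved in \cite{MP} is $O(\sqrt\tau)$.

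The $O(\tau^2)$ estimate in \cite{CJ} follows the classical analysis of the trapezoidal rule for ordinary differential equations (see \cite[Chapter 1]{Ise}, and \cite{Kra} for stiff problems). The $O(\tau)$ estimate adapts the method of \cite[Chapter 4]{AGS} and occupies Sections 5 and 6 of \cite{CJ}. There one derives a discrete evolution variational inequality (EVI), interpolates it, and doubles the time variable to compare two step sizes. One then bounds four remainder integrals for each sign of $\lambda$, passes to the limit, and identifies the limit through the continuous EVI. The assertion that $\rho_t$ solves \eqref{pde}, which is also part of the second-order theorem, is obtained at the end of this chain, using the structure theorem of \cite{GT}.

For the implicit Euler scheme in a Hilbert space, the $O(\tau)$ rate is classical \cite{Rul,NSV}. The closest precedent for our argument is the work of Nochetto, Savar\'e and Verdi \cite{NSV}. From it we take two ideas: to compare the exact solution with the piecewise linear interpolant, and to control the residual by the three-point monotonicity (angle-boundedness) of a gradient. For the trapezoidal rule, a posteriori estimates for parabolic equations are given in \cite{AMN}, and convergence for monotone operators in \cite{Emm}. We know of no proof other than that of \cite{CJ} of the $O(\tau)$ rate for \eqref{trap} under convexity and differentiability alone. Finally, the way we obtain \eqref{pde}, by differentiating the lift along $\Id+\varepsilon\nabla\psi$, also appears in \cite{FKS}, in the more general setting of curves of maximal slope.

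\subsection{Main results}

We begin with smooth energies.

\begin{assumption}[Smooth case]\label{smooth}
The lift $F$ is Fr\'echet differentiable, $\nabla F$ is $L$-Lipschitz for some $L>0$, and the solution of \eqref{flow} lies in $C^{2,\alpha}_{\mathrm{loc}}([0,\infty);\HH)$ for some $\alpha\in(0,1]$. For $T>0$ we set
\[
M_\alpha(T):=\sup_{s\neq t\in[0,T]}\frac{\|\dot X(t)-\dot X(s)-(t-s)\ddot X(s)\|}{|t-s|^{1+\alpha}}<\infty .
\]
\end{assumption}

\begin{theorem}[$O(\tau^2)$ Convergence]\label{second}
Let Assumption \ref{smooth} hold, and let $\tau\le 1/L$ and $n\tau\le T$. Then
\[
W_2(\rho_{n\tau},\rho_n^\tau)\le\|X(n\tau)-X_n\|\le e^{2LT}\|X_0-\Id\|+\frac{M_\alpha(T)}{2^{\alpha}L}\bigl(e^{2LT}-1\bigr)\tau^{1+\alpha},
\]
and $\rho_t$ is a weak solution of \eqref{pde}. For $\alpha=1$ the rate is $O(\tau^2)$.
\end{theorem}

This is \cite[Theorem 1.1]{CJ}, with the factor $2$ improved to $2^{-\alpha}$ (see Remark \ref{misprint} for a misprint in that statement). Our proof of the estimate is a compressed form of the classical consistency and stability argument, and we claim no new principle for it. It dispenses with the quadrature lemma and the auxiliary iterates of \cite{CJ}, and the statement about \eqref{pde} no longer depends on EVI theory.

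The larger simplification concerns energies that are not smooth.

\begin{assumption}[$\lambda$-convex case]\label{rough}
The lift $F$ is Fr\'echet differentiable and $\lambda$-convex for some $\lambda\in\R$, and $\lambda/2+1/\tau>0$.
\end{assumption}

As in \cite{CJ}, the exponential rate is a discrete counterpart $\mu$ of $\lambda$. It is defined in two regimes:
\begin{itemize}
\item[(a)] if $-1/\tau<\lambda\le0$, then $\mu:=\lambda_\tau=\dfrac1{2\tau}\log\dfrac{1+\lambda\tau}{1-\lambda\tau}$;
\smallskip
\item[(b)] if $\lambda\ge0$, $\nabla F$ is $L$-Lipschitz and $\tau\le1/L$, then $\mu:=\lambda_{\tau,L}=\dfrac{1}{2\tau}\log\bigl(1+\lambda\tau(2-L\tau)\bigr)$.
\end{itemize}
The condition $\lambda>-1/\tau$ is needed for $\lambda_\tau$ to be defined, here as in \cite{CJ}. If $\lambda>0$ and $\nabla F$ is not Lipschitz, we use (a) with $\lambda$ replaced by $0$. In both regimes
\begin{equation}\label{mu}
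\mu\le\lambda\qquad\text{and}\qquad e^{2\mu\tau}\le2 .
\end{equation}
In (a) this holds because $\operatorname{artanh}x\le x$ for $-1<x\le0$. In (b) it follows from $\log(1+x)\le x$ and $\lambda\tau(2-L\tau)\le L\tau(2-L\tau)\le1$.

\begin{theorem}[$O(\tau)$ Convergence]\label{first}
Under Assumption \ref{rough}, $\rho_t$ is a weak solution of \eqref{pde}. In regime \textup{(a)} or \textup{(b)}, for all $n\ge 0$ and $t\in[t_n,t_{n+1})$,
\begin{equation}\label{firstbound}
W_2(\rho_t,\rho_n^\tau)\le\|X(t)-X_n\|\le e^{-\lambda t}\|X_0-\Id\|+\bigl(1+\sqrt{1+2|\lambda|t}\,\bigr)\,e^{|\mu|\tau-\mu t}\,\tau\|g_0\| .
\end{equation}
In particular, whenever $\lambda\ge0$ the error is at most $\|X_0-\Id\|+2\tau\|g_0\|$, for all $t$ and $\tau$.
\end{theorem}

Estimate \eqref{firstbound} implies all three estimates of \cite[Theorem 1.5]{CJ}, as we check in Section \ref{compare}. The prefactor grows like $\sqrt t$ instead of $t$, and $F$ need not be bounded below.

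The idea is clearest when $\lambda=0$. Let $E(t)$ be the difference between the polygon through the iterates and the exact flow. We show that on the $n$th step
\[
\frac{d}{dt}\|E\|^2\le\ip{g_{n+1}-g_n}{X_{n+1}-X_n}=\frac\tau2\bigl(\|g_n\|^2-\|g_{n+1}\|^2\bigr).
\]
The inequality is a property of convex functions (Lemma \ref{segment}), and the equality is \eqref{trap}. After integration the right side telescopes, to at most $\tau^2\|g_0\|^2/2$. When $\lambda\ne0$ there is one further term, which we integrate by parts.

Along the way we recover the stability estimates of \cite[Theorem 1.6]{CJ}.

\begin{theorem}[Numerical Stability]\label{stability}
Under Assumption \ref{rough},
\[
F(X_{n+1})-F(X_n)\le\frac\tau4\bigl(\|g_n\|^2-\|g_{n+1}\|^2\bigr).
\]
In regime \textup{(a)} or \textup{(b)} we have $\|g_{n+1}\|\le e^{-\mu\tau}\|g_n\|$. In regime \textup{(b)}, moreover,
\[
F(X_{n+1})+\frac\lambda2\|X_{n+1}-X_n\|^2+\tau\Bigl(1-\frac{L\tau}2\Bigr)\|g_{n+1}\|^2\le F(X_n).
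\]
\end{theorem}

Section \ref{prelim} collects standard facts and derives \eqref{pde}. Sections \ref{sec:stab}, \ref{sec:second} and \ref{sec:first} prove Theorems \ref{stability}, \ref{second} and \ref{first}, in that order. Section \ref{sec:second} uses only Section \ref{prelim}.

\section{Preliminaries on the Lifted Flow}\label{prelim}

Assumption \ref{smooth} with $\tau\le1/L$ implies Assumption \ref{rough} with $\lambda=-L$. We may therefore work under Assumption \ref{rough} throughout.

\subsection{Standard facts}

For $\xi,\eta\in\HH$, the coupling $(\xi,\eta)_\#\rho_0$ shows that
\[
W_2(\xi_\#\rho_0,\eta_\#\rho_0)\le\|\xi-\eta\|.
\]
This gives the first inequality in both convergence theorems. The functional in \eqref{scheme} is continuous and $(\lambda/2+1/\tau)$-convex, with a positive modulus. It thus has exactly one minimizer, which satisfies \eqref{trap}.

The $\lambda$-convexity of $F$ gives the tangent line inequality and, by symmetrizing it, $\lambda$-monotonicity:
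\begin{gather}
F(\eta)\ge F(\xi)+\ip{\nabla F(\xi)}{\eta-\xi}+\tfrac\lambda2\|\eta-\xi\|^2,\label{tangent}\\
\ip{\nabla F(\xi)-\nabla F(\eta)}{\xi-\eta}\ge\lambda\|\xi-\eta\|^2.\label{monotone}
\end{gather}
In regime (b), $F$ is convex with $L$-Lipschitz gradient, and the Baillon--Haddad inequality \cite{BH} states that
\begin{equation}\label{BH}
\|\nabla F(\xi)-\nabla F(\eta)\|^2\le L\ip{\nabla F(\xi)-\nabla F(\eta)}{\xi-\eta}.
\end{equation}

By the Br\'ezis--K\=omura theorem (\cite[Chapter III]{Bre}, \cite[Lecture 11]{ABS}), the equation $\dot Z=-\nabla F(Z)$ has a unique strong solution on $[0,\infty)$ for each initial value in $\HH$. This solution is $C^1$, since the gradient of a Fr\'echet differentiable convex function, here $F-\frac\lambda2\|\cdot\|^2$, is continuous \cite[Section 2]{Phe}. Under Assumption \ref{smooth} the Picard--Lindel\"of theorem suffices. Any two solutions $Z,Z'$ satisfy
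\begin{equation}\label{contraction}
\|Z(t)-Z'(t)\|\le e^{-\lambda t}\|Z(0)-Z'(0)\|,\qquad \|\dot Z(t)\|\le e^{-\lambda t}\|\nabla F(Z(0))\| .
\end{equation}
For the first bound, differentiate $\|Z-Z'\|^2$ and use \eqref{monotone}. For the second, take $Z'=Z(\cdot+h)$, divide by $h$, and let $h\downarrow0$.

\subsection{The continuity equation}

The weak form of \eqref{pde} involves $\gW\phi$ only through its pairing with $\nabla\psi$, for $\psi\in C_c^\infty(\R^d)$. This pairing is a directional derivative:
\begin{equation}\label{Wgrad}
\int_{\R^d}\gW\phi(\rho,x)\cdot\nabla\psi(x)\,d\rho(x)=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\phi\bigl((\Id+\varepsilon\nabla\psi)_\#\rho\bigr).
\end{equation}
Indeed, $\Id+\varepsilon\nabla\psi$ induces the unique optimal plan when $|\varepsilon|$ is small, so \eqref{Wgrad} is an instance of the definition of Wasserstein differentiability \cite[Definition 3.11]{GT}.

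Our assumptions concern only the lift, and they are enough to give \eqref{Wgrad} a meaning. If $\rho=\xi_\#\rho_0$, its right side equals
\begin{equation}\label{chain}
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}F(\xi+\varepsilon\nabla\psi\circ\xi)=\ip{\nabla F(\xi)}{\nabla\psi\circ\xi},
\end{equation}
which is at most $\|\nabla F(\xi)\|\,\|\nabla\psi\|_{L^2(\rho)}$ in absolute value. By the Riesz theorem, exactly one field $\gW\phi(\rho,\cdot)$ in the $L^2(\rho)$-closure of the gradients $\nabla\psi$ satisfies \eqref{Wgrad}, and its norm is at most $\|\nabla F(\xi)\|$. It is the Wasserstein gradient whenever the latter exists. This interpretation applies whether or not $\rho_0$ has atoms.

\begin{proposition}\label{weak}
The curve $\rho_t=X(t)_\#\rho_0$ is a weak solution of \eqref{pde}. That is, it is $W_2$-continuous, it starts at $\rho_0$, and for every $\psi\in C_c^\infty(\R^d)$ the map $t\mapsto\int\psi\,d\rho_t$ is $C^1$ with derivative $-\int\gW\phi(\rho_t,\cdot)\cdot\nabla\psi\,d\rho_t$.
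\end{proposition}

\begin{proof}
The first two properties hold because $X$ is continuous and $X(0)=\Id$. Since $\nabla^2\psi$ is bounded, $\xi\mapsto\int\psi\circ\xi\,d\rho_0$ is $C^1$ on $\HH$ with gradient $\nabla\psi\circ\xi$. Hence, by \eqref{flow}, \eqref{chain} and \eqref{Wgrad},
\[
\frac d{dt}\int\psi\,d\rho_t=-\ip{\nabla F(X(t))}{\nabla\psi\circ X(t)}=-\int\gW\phi(\rho_t,\cdot)\cdot\nabla\psi\,d\rho_t.\qedhere
\]
\end{proof}

\section{The Trapezoidal Scheme: Numerical Stability}\label{sec:stab}

Let $D_n:=X_{n+1}-X_n$. The quantity that controls both the stability and the first-order error is the gap in \eqref{monotone} across one step. By \eqref{trap}, it is
\begin{equation}\label{gap}
0\le\Delta_n:=\ip{g_{n+1}-g_n}{D_n}-\lambda\|D_n\|^2=\frac\tau2\bigl(\|g_n\|^2-\|g_{n+1}\|^2\bigr)-\lambda\|D_n\|^2 .
\end{equation}
The next lemma shows that the gaps telescope after exponential weighting.

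\begin{lemma}[Telescoping]\label{telescope}
In regime \textup{(a)} or \textup{(b)}, set $a_n:=e^{2\mu t_n}\|g_n\|^2$. Then
\[
0\le e^{2\mu t}\Delta_n\le\tau(a_n-a_{n+1})\qquad\text{for }t\in[t_n,t_{n+1}].
\]
\end{lemma}

\begin{proof}
In regime (a), insert $\|D_n\|^2\le\frac{\tau^2}2(\|g_n\|^2+\|g_{n+1}\|^2)$ into \eqref{gap}. This gives
\[
\Delta_n\le\frac\tau2(1-\lambda\tau)\bigl(\|g_n\|^2-e^{2\mu\tau}\|g_{n+1}\|^2\bigr),
\]
and we conclude using $1-\lambda\tau\le2$ and $e^{2\mu t}\le e^{2\mu t_n}$.

In regime (b), write $\tau g_{n+1}=-D_n+\frac\tau2(g_{n+1}-g_n)$. By \eqref{BH} and $L\tau\le1$,
\begin{equation}\label{steplower}
\tau^2\|g_{n+1}\|^2=\|D_n\|^2-\tau\ip{g_{n+1}-g_n}{D_n}+\frac{\tau^2}4\|g_{n+1}-g_n\|^2\le\|D_n\|^2 .
\end{equation}
Since $1+2\lambda\tau\ge e^{2\mu\tau}$, inserting this into \eqref{gap} gives $\Delta_n\le\frac\tau2(\|g_n\|^2-e^{2\mu\tau}\|g_{n+1}\|^2)$. We conclude using $e^{2\mu t}\le2e^{2\mu t_n}$, which follows from \eqref{mu}.
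\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
The gradient bound is the inequality $a_{n+1}\le a_n$ of Lemma \ref{telescope}. For the energy, \eqref{tangent} and \eqref{trap} give
\[
F(X_{n+1})-F(X_n)+\frac\lambda2\|D_n\|^2\le\ip{g_{n+1}}{D_n}=\frac12\ip{g_{n+1}-g_n}{D_n}-\frac1\tau\|D_n\|^2 .
\]
The first term on the right equals $\frac\tau4(\|g_n\|^2-\|g_{n+1}\|^2)$, and $\lambda/2+1/\tau>0$. This proves the first claim. In regime (b) the right side is at most $-\frac1\tau(1-\frac{L\tau}2)\|D_n\|^2$, and \eqref{steplower} proves the last claim.
\end{proof}

\section{\texorpdfstring{$O(\tau^2)$}{Second-Order} Convergence via a Midpoint Expansion}\label{sec:second}

\begin{proof}[Proof of Theorem \ref{second}]
Let $K:=M_\alpha(T)\tau^{1+\alpha}/(2^\alpha L)$ and $u_k:=\|X(t_k)-X_k\|+K$. For $k<n$, the exact flow satisfies \eqref{trap} up to the defect
\[
r_k:=\int_{t_k}^{t_{k+1}}\dot X(t)\,dt-\frac\tau2\bigl(\dot X(t_k)+\dot X(t_{k+1})\bigr).
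\]
This expression is unchanged if an affine function of $t$ is subtracted from $\dot X$. We subtract the tangent line of $\dot X$ at the midpoint of the step. What remains has norm at most $M_\alpha(T)(\tau/2)^{1+\alpha}$ on the step, so
\[
\|r_k\|\le2\tau M_\alpha(T)(\tau/2)^{1+\alpha}=L\tau K.
\]
Subtracting \eqref{trap} and using the Lipschitz bound on $\nabla F$, we find
\[
u_{k+1}-u_k\le\frac{L\tau}2\bigl(\|X(t_k)-X_k\|+\|X(t_{k+1})-X_{k+1}\|\bigr)+L\tau K=\frac{L\tau}2(u_k+u_{k+1}).
\]
As $L\tau\le1$, this gives $u_{k+1}\le\frac{2+L\tau}{2-L\tau}u_k\le(1+2L\tau)u_k$. Therefore $u_n\le e^{2LT}u_0$, which is the stated estimate. The claim about \eqref{pde} is Proposition \ref{weak}.
\end{proof}

\begin{remark}\label{misprint}
In \cite{CJ} the constant corresponding to $M_\alpha(T)$ is displayed with the denominator $|t-s|^{\alpha}$. The proof there (Lemma 4.3) uses $|t-s|^{1+\alpha}$, as we do, and this is the correct exponent. To see this, take $d=\alpha=1$, $\phi(\rho)=\frac12\int x^2d\rho$, $\rho_0$ the Dirac mass at $1$, $X_0=\Id$ and $T=\tau$. The error after one step is $\tau^3/12+O(\tau^4)$, whereas the displayed denominator would give a bound of order $\tau^4$.
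\end{remark}

\section{\texorpdfstring{$O(\tau)$}{First-Order} Convergence via Direct Comparison}\label{sec:first}

\subsection{A differential inequality for the error}

The following lemma says that the average of the gradients at the ends of a segment is almost a gradient at every point of the segment.

\begin{lemma}[Segment Inequality]\label{segment}
Let $G:\HH\to\R$ be convex and differentiable. For all $a,b,z\in\HH$ and $y=a+\theta(b-a)$ with $\theta\in[0,1]$,
\[
\ip{2\nabla G(z)-\nabla G(a)-\nabla G(b)}{y-z}\le\ip{\nabla G(b)-\nabla G(a)}{b-a}.
\]
\end{lemma}

\begin{proof}
For any $c\in\HH$, add the three tangent line inequalities around the cycle $z\to y\to c\to z$. The values of $G$ cancel, leaving
\[
\ip{\nabla G(z)}{y-z}+\ip{\nabla G(y)}{c-y}+\ip{\nabla G(c)}{z-c}\le0,
\]
or equivalently $\ip{\nabla G(z)-\nabla G(c)}{y-z}\le\ip{\nabla G(y)-\nabla G(c)}{y-c}$. Summing the cases $c=a$ and $c=b$ bounds the left side of the claim by
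\[
\theta\ip{\nabla G(y)-\nabla G(a)}{b-a}+(1-\theta)\ip{\nabla G(b)-\nabla G(y)}{b-a}.
\]
Both inner products are nonnegative by monotonicity, so we may replace both weights by $1$.
\end{proof}

Let $Z$ be the solution of $\dot Z=-\nabla F(Z)$ with $Z(0)=X_0$. For $t\in[t_n,t_{n+1}]$, put
\[
\theta:=\frac{t-t_n}\tau,\qquad Y(t):=X_n+\theta D_n,\qquad E(t):=Y(t)-Z(t).
\]
Then $E$ is continuous and piecewise $C^1$, with $E(0)=0$.

\begin{lemma}[Error Inequality]\label{error}
On $(t_n,t_{n+1})$,
\[
\frac d{dt}\|E\|^2+2\lambda\|E\|^2\le\Delta_n+\lambda(2\theta-1)\ip{D_n}{E}.
\]
\end{lemma}

\begin{proof}
The function $G:=F-\frac\lambda2\|\cdot\|^2$ is convex, and $\Delta_n=\ip{\nabla G(X_{n+1})-\nabla G(X_n)}{D_n}$. By \eqref{trap} we have $2\dot E=2\nabla F(Z)-g_n-g_{n+1}$. Since $2Z-X_n-X_{n+1}=(2\theta-1)D_n-2E$, this reads
\[
2\dot E=\bigl[2\nabla G(Z)-\nabla G(X_n)-\nabla G(X_{n+1})\bigr]+\lambda(2\theta-1)D_n-2\lambda E .
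\]
Take the inner product with $E=Y-Z$, and apply Lemma \ref{segment} to the bracket.
\end{proof}

For $\lambda=0$ the proof is now essentially over: integrating and using \eqref{gap} gives $\|E(t_n)\|^2\le\tau^2\|g_0\|^2/2$. For general $\lambda$ we use the fact that $2\theta-1$ has mean zero on each step.

\subsection{The error estimate}

\begin{proof}[Proof of Theorem \ref{first}]
The claim about \eqref{pde} is Proposition \ref{weak}. Put $\Gamma:=e^{|\mu|\tau}\|g_0\|$ and $w(t):=\Gamma e^{-\mu t}$.

\smallskip
\noindent\textbf{Step 1: Crude bounds.}
Let $s,t\in[t_n,t_{n+1}]$, so that $e^{-\mu s}\|g_0\|\le w(t)$. By Lemma \ref{telescope}, \eqref{contraction} and $\mu\le\lambda$,
\begin{equation}\label{speeds}
\|g_n\|,\ \|g_{n+1}\|,\ \|\dot Z(s)\|\le w(t).
\end{equation}
It follows that
\begin{equation}\label{crude}
\|D_n\|\le\tau w(t),\qquad\|\dot E(t)\|\le2w(t),\qquad|\mu|\,\|E(t)\|\le2w(t).
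\end{equation}
The first two bounds are immediate from \eqref{trap}. If $\mu<0$, the third follows by integrating the second from $E(0)=0$. If $\mu>0$, then \eqref{monotone} and \eqref{speeds} give
\[
\mu\|X_k-Z(t)\|\le\|g_k-\nabla F(Z(t))\|\le2w(t)\qquad\text{for }k=n,n+1,
\]
and $Y(t)$ is a convex combination of $X_n$ and $X_{n+1}$.

\smallskip
\noindent\textbf{Step 2: The error at the nodes.}
On the $n$th step, let $f(t):=e^{2\mu t}\ip{D_n}{E(t)}$. Lemmas \ref{error} and \ref{telescope}, together with $\mu\le\lambda$, give
\[
\frac d{dt}\bigl(e^{2\mu t}\|E\|^2\bigr)\le\tau(a_n-a_{n+1})+\lambda(2\theta-1)f .
\]
By \eqref{crude}, $|\dot f|\le e^{2\mu t}\|D_n\|\bigl(\|\dot E\|+2|\mu|\|E\|\bigr)\le6\tau\Gamma^2$. An integration by parts therefore yields
\[
\Bigl|\int_{t_n}^{t_{n+1}}(2\theta-1)f\,dt\Bigr|=\tau\Bigl|\int_{t_n}^{t_{n+1}}\theta(1-\theta)\dot f\,dt\Bigr|\le\tau\cdot\frac\tau6\cdot6\tau\Gamma^2=\tau^3\Gamma^2 .
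\]
Integrating the differential inequality over $[0,t_n]$, we obtain
\begin{equation}\label{nodes}
e^{2\mu t_n}\|E(t_n)\|^2\le\tau^2\bigl(\|g_0\|^2+|\lambda|t_n\Gamma^2\bigr).
\end{equation}

\smallskip
\noindent\textbf{Step 3: Conclusion.}
Let $t\in[t_n,t_{n+1})$. We have $e^{-\mu t_n}\|g_0\|\le w(t)$, and $e^{-2\mu t_n}\le2e^{-2\mu t}$ by \eqref{mu}. Thus \eqref{nodes} gives
\[
\|Z(t_n)-X_n\|\le\tau w(t)\sqrt{1+2|\lambda|t}.
\]
By \eqref{speeds}, $\|Z(t)-Z(t_n)\|\le\tau w(t)$. By \eqref{contraction}, $\|X(t)-Z(t)\|\le e^{-\lambda t}\|X_0-\Id\|$. The sum of these three bounds is \eqref{firstbound}. The last assertion of the theorem is regime (a) with $\lambda=\mu=0$.
\end{proof}

\subsection{Comparison of the constants}\label{compare}

We finish by checking that \eqref{firstbound} implies the three estimates of \cite[Theorem 1.5]{CJ}, whose constants are given in Theorems 5.12 and 6.5 there. For $\lambda\ge0$, their bound is $\sqrt3\|X_0-\Id\|+\frac{\sqrt{33}}2\tau\|g_0\|$, which is larger than $\|X_0-\Id\|+2\tau\|g_0\|$.

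Their other two bounds have the form
\[
\sqrt3\,e^{-\mu t}\bigl(\|X_0-\Id\|+C\tau\|g_0\|\bigr).
\]
(For $\lambda<0$, the introduction of \cite{CJ} prints $\|g_0\|^2$. The result proved in its Theorem 5.12 has $\|g_0\|$.) Since $e^{-\lambda t}\le e^{-\mu t}$, it suffices to show that $P:=\bigl(1+\sqrt{1+2|\lambda|t}\bigr)e^{|\mu|\tau}$ is at most $\sqrt3\,C$.

When $\lambda<0$, their constant satisfies $C\ge\bigl(1+|\mu|(t+\tau)\bigr)e^{|\mu|\tau}+1$. Using $|\lambda|\le|\mu|$, and then $(1-x)e^x\le1$ with $x=|\mu|\tau$, we get
\[
P\le(2+|\mu|t)e^{|\mu|\tau}\le C.
\]
When $\lambda>0$ and $\nabla F$ is $L$-Lipschitz, their constant satisfies $C\ge e^{\mu\tau}+\sqrt{1+2\lambda t}$. By \eqref{mu} we have $e^{\mu\tau}\le\sqrt2$, and so $P\le\sqrt2\,C$.

\end{document}
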